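\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage{algorithm,algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Cost}{Cost}
\DeclareMathOperator{\arsinh}{arsinh}

\title{An instance-optimal quantum grid search algorithm\\ and its application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a new quantum algorithm for the grid search problem of Shukla and Vedula. A marked item must be found in each of $k$ buckets, and every bucket can be queried once per round. Let $\tau$ be the cost of Grover search in the hardest bucket. The original analysis gives $O(4^k\tau)$ rounds, and standard error reduction gives $O(\tau\log k)$. Our algorithm is told nothing about the numbers of marked items. For buckets of equal size, it is nevertheless within an absolute constant factor of the best algorithm that knows the distribution of these numbers, whatever that distribution is. The optimal number of rounds is characterized as the least degree of a certain bounded polynomial. In particular, $O(\tau)$ rounds suffice, independently of $k$, when the unknown numbers take a bounded number of distinct values. We also determine the worst-case complexity, which does grow with $k$, and give an application to trajectory optimization. The gain is in oracle rounds, and we make no efficiency claim for the classical processing between rounds.
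\end{abstract}

\section{Introduction}\label{sec:intro}

Grover's algorithm \cite{Grover} finds a marked item among $n$ items with $O(\sqrt n)$ queries. If $m$ items are marked, then $O(\sqrt{n/m})$ queries suffice on average even when $m$ is unknown, and this cannot be improved \cite{BBHT,Zalka}. Thus, in a single search, knowing $m$ is worth only a constant factor. In this paper we prove a corresponding statement for many searches that run side by side and must all succeed.

We first describe the problem, which was posed by Shukla and Vedula \cite{SV}. There are $k$ buckets $X_1,\dots,X_k$. Bucket $X_i$ has $n_i$ items, of which an unknown number $m_i\ge1$ are marked, and a local oracle $f_i$ recognizes its marked items. The goal is to find a \emph{marked path}, that is, one marked item from every bucket. In one \emph{round} each of the $k$ oracles may be queried once. Arbitrary joint quantum operations are allowed between rounds. We write
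\[
x_i=m_i/n_i,\qquad \tau_i=\sqrt{n_i/m_i},\qquad \tau=\max_i\tau_i .
\]

The main theorem of \cite{SV} gives an expected running time of $O(\tau)$, with a constant that grows like $4^k$. A better bound follows at once from the small-error search of Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ}, or from fixed-point search \cite{YLC}. One reduces the error in each bucket to $1/(3k)$, which takes $O(\tau\log k)$ rounds, or $O(\sqrt{n\log k})$ rounds for buckets of size at most $n$. These are the best earlier bounds that we know of. They can be far from optimal on a given instance. For example, if all $x_i$ have the same known value, then exact amplitude amplification \cite{BHMT} needs only $O(\tau)$ rounds.

We show that the right measure of an instance $I$ is its \emph{filter degree}
\begin{equation}\label{eq:D}
D(I)=\min\Big\{\deg p \;:\; p\in\mathbb R[x],\ \ p(0)=1,\ \ |p|\le1\text{ on }[0,1],\ \ \sum_{i=1}^k p(x_i)^2\le\tfrac12\Big\}.
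\end{equation}
Our results are as follows. All implied constants in this paper are absolute.
\begin{enumerate}
\item One algorithm, which knows nothing about the $m_i$, finds a marked path in $O(D(I))$ expected rounds on every instance (Theorem~\ref{thm:main}).
\item Suppose that the buckets have equal size and that their counts are drawn independently from the list $m_1,\dots,m_k$. Then $\Theta(D(I))$ rounds, up to one additive round, are optimal even for an algorithm that knows this list and entangles the buckets (Theorem~\ref{thm:opt}). This is the sense in which our algorithm is instance-optimal.
\item We have $D(I)=O(\sum_j\tau_{(j)}/j)$, where $\tau_{(1)}\ge\tau_{(2)}\ge\cdots$ are the sorted $\tau_i$. We also have $D(I)\le2r\tau$ if the $x_i$ take $r$ distinct values. In the worst case, however, a dependence on $k$ is unavoidable, and we determine it (Corollaries~\ref{cor:explicit} and~\ref{cor:worst}).
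\end{enumerate}

The key idea is to learn a good polynomial in \eqref{eq:D} from the buckets themselves. The difficulty is one of precision. We must bring a sum of $k$ terms down to a constant, whereas a direct sampling estimate has error about $\sqrt k$. We therefore learn in about $\log\log k$ adaptive stages. Done directly, each stage would cost another $D(I)$ rounds. We avoid this by storing a small quantum record of every bucket once. Any candidate polynomial can later be tested on a record without a further query.

Several ingredients come from earlier work. The record is the control register of amplitude estimation \cite{BHMT}, taken before the Fourier transform. Polynomials are turned into searches by quantum signal processing \cite{LYC,GSLW}. The candidates are tested through barycentric spanners \cite{AK} and discarded in stages, as in phased elimination for linear bandits \cite{LS}. The aim of competing with a procedure that knows the empirical distribution goes back to Robbins \cite{Robbins}. The lower bound combines Gutoski's parallel repetition theorem \cite{Gutoski} with the polynomial method, in the form used in \cite{BCWZ}.

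Parallel search has also been studied in the model where all queries of a round may address the same database \cite{Zalka,GR,JMW}. That model differs from the present one, where a bucket cannot borrow the queries of another. Recent work on unknown success probabilities \cite{FH} concerns a single search. A signal-processing polynomial is chosen from measured data in \cite{Kato}, for the purpose of estimating properties of a quantum state. We know of no earlier instance-optimal result for simultaneous searches.

In Sect.~\ref{sec:grover} we recall Grover's operator and its connection with polynomials. The algorithm is described and analyzed in Sect.~\ref{sec:alg}, and its optimality is proved in Sect.~\ref{sec:opt}. Sect.~\ref{sec:app} treats trajectory optimization, and Sect.~\ref{sec:conc} concludes.

\section{Quantum search: Grover's operator and filters}\label{sec:grover}

Consider one bucket in which a fraction $x=\sin^2\theta$ of the items is marked, with $0<\theta\le\pi/2$. A query is the unitary $\ket{t,b}\mapsto\ket{t,b\oplus f(t)}$. Let $\ket\psi$ be the uniform superposition of the items, and let $O$ change the sign of the marked ones. The Grover operator is $G=(2\ket\psi\bra\psi-I)O$. One query implements $G$, also in controlled form. The state $\ket\psi$ is a superposition of eigenvectors of $G$ with eigenvalues $e^{\pm2i\theta}$ \cite{BHMT}.

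\begin{defn}[Filter]
A filter is a real polynomial $p$ with $p(0)=1$ and $|p|\le1$ on $[0,1]$. The set of filters of degree at most $E$ is denoted by $\PP_E$.
\end{defn}

A product of filters is a filter, and each $\PP_E$ is compact. Let $T_r$ be the Chebyshev polynomial of degree $r$, so that $T_r(1+2s)=\cosh(2r\arsinh\sqrt s)$ for $s\ge0$. We use two classical inequalities \cite{Rivlin}. If $F$ is a real polynomial of degree at most $N$ with $|F|\le1$ on $[0,1]$, then
\begin{align}
|F'|&\le2N^2\quad\text{on }[0,1], \label{eq:markov}\\
|F(-s)|&\le T_N(1+2s)\le e^{2N\sqrt s}\quad\text{for }s\ge0. \label{eq:growth}
\end{align}

\begin{lem}\label{lem:filters}
\begin{enumerate}
\item[(a)] For $y,\varepsilon\in(0,1]$ there is a filter of degree at most $3\ln(2/\varepsilon)/\sqrt y$ whose absolute value on $[y,1]$ is at most $\varepsilon$.
\item[(b)] For $y\in(0,1]$ there is a filter of degree at most $2/\sqrt y$ that vanishes at $y$.
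\item[(c)] Let $p$ be a real polynomial with $p(0)=1$, and let $y\in[0,1]$. There is a real polynomial $\tilde p$ of the same degree, with $\tilde p(0)=1$ and all roots in $[y,1]$, such that $|\tilde p|\le|p|$ on $[y,1]$ and $0\le\tilde p\le1$ on $[0,y]$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), take $T_r(1+2y-2x)/T_r(1+2y)$ with $r=\lceil\ln(2/\varepsilon)/\sqrt y\rceil$. Since $\arsinh\sqrt y\ge\sqrt y/2$, the denominator is at least $e^{r\sqrt y}/2\ge1/\varepsilon$.

For (b), let $r=\lceil1/\sqrt y\rceil$. The polynomial $T_r(1-2x)$ vanishes at $z=\sin^2(\pi/(4r))\le y$. Take $T_r(1-2zx/y)$.

For (c), write $p(x)=\prod_a(1-ax)$ with complex numbers $a$. Replace each $a$ by the point $\tilde a$ of $[1,1/y]$ nearest to $\operatorname{Re}a$, where $1/0=\infty$. For nonzero $x\in[y,1]$, the point $1/x$ lies in $[1,1/y]$. Hence $|1-\tilde ax|\le|1-x\operatorname{Re}a|\le|1-ax|$. For $x\in[0,y]$ we have $0\le1-\tilde ax\le1$.
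\end{proof}

Part (b) shows that $D(I)$ is finite. The constant filter does not satisfy \eqref{eq:D}, so $D(I)\ge1$.

\subsection{Unknown number of marked items}

Every filter yields a search procedure that does not depend on $x$. We refer to this procedure as \emph{running} the filter.

\begin{lem}\label{lem:run}
For $p\in\PP_E$ there is a procedure with $O(E+1)$ queries that returns an unmarked item with probability at most $p(x)^2$.
\end{lem}
\begin{proof}
We use the following result \cite[Corollary 8 and Theorem 17]{GSLW}. Let $P$ be an odd polynomial with $|P|\le1$ on $[-1,1]$ and $|P|\ge1$ on the rest of the real line. Then $O(\deg P)$ phase shifts, applied alternately to $\ket\psi$ and to the unmarked items, produce a state whose unmarked component has norm $|P(\cos\theta)|$. Each phase shift costs at most two queries.

By Lemma~\ref{lem:filters}(c) with $y=0$, we may assume that all roots of $p$ are positive. Then $p\ge1$ on $(-\infty,0]$, and $P(c)=c\,p(1-c^2)$ satisfies the hypotheses. Measuring the state gives an unmarked item with probability $(1-x)p(x)^2$.
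\end{proof}

If the $x_i$ were known, we could run an optimal filter from \eqref{eq:D} in every bucket. The task of the next section is to do as well without knowing them.

\section{Instance-optimal quantum grid search algorithm}\label{sec:alg}

\subsection{Records}

\begin{defn}[Record]
The record of order $N$ of a bucket is the first register of the state
\[
\frac1{\sqrt{4N}}\sum_{j=0}^{4N-1}\ket j\otimes G^j\ket\psi .
\]
\end{defn}

The records of all $k$ buckets can be prepared together in fewer than $4N$ rounds.

\begin{lem}\label{lem:test}
For every $u\in\PP_N$ there is a two-outcome measurement of a record of order $N$, using no queries, that gives the outcome $1$ with probability $u(x)^2/2$.
\end{lem}
\begin{proof}
The record is a mixture of the two vectors $v^\pm$ with entries $v^\pm_j=e^{\pm2ij\theta}/\sqrt{4N}$. Write $u(\sin^2\phi)=\sum_{|l|\le N}\gamma_le^{2il\phi}$, which is an even function of $\phi$. Define $W:\mathbb C^{4N}\to\mathbb C^{2N}$ by
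\[
(Wv)_j=\sum_{|l|\le N}\gamma_l\,v_{j+l},\qquad N\le j<3N .
\]
This is a submatrix of a convolution operator whose symbol is bounded by $1$, so $\|W\|\le1$. Moreover $(Wv^\pm)_j=u(x)v_j^\pm$, and therefore $\|Wv^\pm\|^2=u(x)^2/2$. Use the measurement $\{W^\dagger W,\ I-W^\dagger W\}$.
\end{proof}

We call this measurement \emph{testing} the record with $u$. Each record will be tested at most once.

The next lemma lets a few tests stand in for all candidate filters. Its error bound is relative to a known filter $g$. Consequently the dimension $d$ will depend only on the number of buckets that $g$ is expected to leave unsolved, and not on $k$.

\begin{lem}\label{lem:interp}
Let $g\in\PP_N$, $0<y\le1$ and $K\ge2$, and put
\[
d=\lceil 87N^2y+10N\sqrt y+\log_2K\rceil .
\]
There is a linear map $\Pi$ from real polynomials to real polynomials of degree less than $d$ with the following property. If $\deg F\le2N$ and $|F|\le1$ on $[0,1]$, then $(\Pi F)(0)=F(0)$ and
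\[
|F(x)-(\Pi F)(x)|\le g(x)^2/K\qquad\text{for }0\le x\le y .
\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:filters}(c), we may assume that $g(x)=\prod_z(1-x/z)$ with all roots $z$ in $(0,1]$. By \eqref{eq:growth}, $\prod_z(1+2y/z)=g(-2y)\le e^{2N\sqrt{2y}}$. Since $1+w\ge2^{\min(1,w)}$ for $w\ge0$, this gives
\begin{equation}\label{eq:roots}
\sum_z\min(1,2y/z)\le\rho:=5N\sqrt y .
\end{equation}
Call a root \emph{low} if $z\le2y$. By \eqref{eq:roots}, the number $r$ of low roots, counted with multiplicity, is at most $\rho$.

Let $0\le x\le y$. For every other root we have $x/z\le1/2$, so $1-x/z\ge4^{-x/z}\ge2^{-2y/z}$. By \eqref{eq:roots}, the product of these factors is at least $2^{-\rho}$. Hence
\[
\prod_{z\text{ low}}|x-z|\le(2y)^r\prod_{z\text{ low}}|1-x/z|\le(2y)^r\,2^\rho\,|g(x)| .
\]

Let $\Pi$ be Hermite interpolation at $d$ nodes: every low root is taken twice, and $0$ is taken $d-2r\ge1$ times. Repeated use of \eqref{eq:markov} gives $|F^{(d)}|\le(8N^2)^d$ on $[0,1]$. The remainder formula for interpolation now yields
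\[
|F(x)-(\Pi F)(x)|\le\frac{(8N^2)^d}{d!}\,x^{d-2r}\prod_{z\text{ low}}(x-z)^2
\le\Big(\frac{16eN^2y}{d}\Big)^d4^\rho g(x)^2\le2^{2\rho-d}g(x)^2 .
\]
The last step uses $d\ge32eN^2y$. Finally, $d\ge2\rho+\log_2K$.
\end{proof}

\subsection{Learning a filter}

Let $E\ge1$ be a guess for $D(I)$, put $N=2E$, and let $K_*$ be a large absolute constant. Define
\[
K_j=k^{(3/4)^j},\qquad L_j=\ln K_j,\qquad y_j=\min(1,L_j^4/E^2),
\]
and let $J\ge0$ be the least index with $K_J<K_*$. Stage $j$ of the learning will reduce the expected number of unsolved buckets from $K_j$ to $K_{j+1}$.

For $j<J$ we fix an auxiliary filter $c_j$ with
\begin{equation}\label{eq:cj}
\deg c_j\le6E/L_j,\qquad |c_j(x)|\le1/K_j\quad\text{for }y_j<x\le1 .
\end{equation}
If $y_j<1$, it is given by Lemma~\ref{lem:filters}(a). If $y_j=1$, we take $c_j=1$. Let $d_j$ be the dimension in Lemma~\ref{lem:interp} for the parameters $N,y_j,K_j$. Then $d_j\le400L_j^4$.

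Read backwards from $j=J-1$, the numbers $L_j$ start at $\ln K_*$ or above and grow geometrically. We can therefore fix $K_*$, independently of $k$ and $E$, so that
\begin{equation}\label{eq:sums}
\sum_{j<J}\frac6{L_j}\le1,\qquad\sum_{j<J}K_j^{-1/8}\le\frac12,\qquad\sum_{j<J}2d_j^{3/2}K_j^{-1/16}\le\frac1{20},
\end{equation}
and so that, for every $j<J$,
\begin{equation}\label{eq:slack}
K_j^{5/8}+2(d_j+1)\le K_{j+1}/4 .
\end{equation}

Algorithm~\ref{alg:learn} keeps a set $\VV_j$ of candidate filters and a product $h_j$ of auxiliary filters. Random labels decide which records are spent in which stage. By \eqref{eq:cj} and \eqref{eq:sums}, we always have $\deg h_j\le E$, so $ph_j\in\PP_N$ for every candidate $p$. Also $\sigma_J\le1/2$, so only records with labels below $1/2$ are tested.

\begin{algorithm}[ht]
\caption{Learning a filter without queries}\label{alg:learn}
\begin{algorithmic}[1]
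\REQUIRE $E$, the records of order $N=2E$, and labels $\xi_1,\dots,\xi_k\in[0,1]$.
\ENSURE A filter in $\PP_N$.
\STATE $\VV_0\gets\PP_E$,\quad $h_0\gets1$,\quad $\sigma_0\gets0$.
\FOR{$j=0$ to $J-1$}
\STATE $h_{j+1}\gets h_jc_j$,\quad $\sigma_{j+1}\gets\sigma_j+K_j^{-1/8}$,\quad $\varphi\gets K_j^{-1/8}/(1-\sigma_j)$. Write $F_p=(ph_{j+1})^2$.
\STATE Pick any $p_0\in\VV_j$. Let $\Pi$ be the map of Lemma~\ref{lem:interp} for $g=p_0h_j$, $y=y_j$, $K=K_j$.
\STATE\label{line:span} Pick $p_1,\dots,p_s\in\VV_j$, with $s\le d_j$, such that every $p\in\VV_j$ satisfies
$\Pi F_p=\sum_{l=1}^sa_l(p)\,\Pi F_{p_l}$ with all $|a_l(p)|\le1$.
\STATE For each $i$ with $\sigma_j\le\xi_i<\sigma_{j+1}$, draw $l$ uniformly from $\{1,\dots,s\}$ and test record $i$ with $p_lh_{j+1}$.
\STATE $Y_l\gets(2s/\varphi)\times(\text{number of outcomes $1$ obtained with index }l)$, for $l=1,\dots,s$.
\STATE $\VV_{j+1}\gets\{p\in\VV_j:\sum_la_l(p)Y_l\le K_{j+1}/2\}$. If this set is empty, return the filter $1$.
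\ENDFOR
\STATE Return $ph_J$ for any $p\in\VV_J$.
\end{algorithmic}
\end{algorithm}

Step~\ref{line:span} asks for a barycentric spanner \cite{AK}, and one always exists. Indeed, suppose that $\VV_j$ is compact. The polynomials $\Pi F_p$ span a space of dimension $s$ with $1\le s\le d_j$. Choose $s$ of them whose determinant, in a basis of this space, has the largest absolute value. Cramer's rule then gives $|a_l(p)|\le1$. The functions $a_l$ are continuous, so $\VV_{j+1}$ is again compact.

\begin{lem}\label{lem:learn}
Suppose that $E\ge D(I)$ and that the labels are independent and uniform in $[0,1]$. With probability at least $19/20$, Algorithm~\ref{alg:learn} returns a filter $w$ with
\[
\sum_{i:\ \xi_i\ge1/2}w(x_i)^2\le K_* .
\]
\end{lem}
\begin{proof}
Fix $p^*\in\PP_E$ with $\sum_ip^*(x_i)^2\le1/2$. Let $U_j=\{i:\xi_i\ge\sigma_j\}$ be the set of buckets whose records are untouched before stage $j$. We maintain the invariant
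\begin{equation}\label{eq:inv}
p^*\in\VV_j,\qquad\text{and}\qquad\sum_{i\in U_j}(ph_j)(x_i)^2\le K_j\quad\text{for all }p\in\VV_j .
\end{equation}
It holds for $j=0$ because $K_0=k$. Now condition on the history before stage $j$, including the set $U_j$, and suppose that \eqref{eq:inv} holds. Write $K=K_j$, $d=d_j$ and
\[
S(p)=\sum_{i\in U_j}F_p(x_i).
\]
Since $|c_j|\le1$, we have $S(p)\le K$ for all $p\in\VV_j$.

First, we show that the spanner determines $S$ approximately. For $p\in\VV_j$ put $\Delta=F_p-\sum_la_l(p)F_{p_l}$, so that $\Pi\Delta=0$. If $x_i\le y_j$, then Lemma~\ref{lem:interp}, applied to each of the at most $d+1$ terms of $\Delta$, gives
\[
|\Delta(x_i)|\le(d+1)\,g(x_i)^2/K .
\]
By \eqref{eq:inv} for $p_0$, these indices $i\in U_j$ contribute at most $d+1$ to $\sum_{i\in U_j}|\Delta(x_i)|$. For the remaining indices, \eqref{eq:cj} and \eqref{eq:inv} show that every $p'\in\VV_j$ satisfies
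\[
\sum_{i\in U_j,\ x_i>y_j}F_{p'}(x_i)\le K\cdot K^{-2}\le1 .
\]
So these indices also contribute at most $d+1$. Therefore
\begin{equation}\label{eq:bias}
\Big|S(p)-\sum_la_l(p)S(p_l)\Big|\le2(d+1)\qquad\text{for all }p\in\VV_j .
\end{equation}

Next, we bound the sampling error. Under our conditioning, the labels of the buckets in $U_j$ are independent and uniform in $[\sigma_j,1]$. By Lemma~\ref{lem:test}, each $i\in U_j$ independently produces an outcome $1$ with index $l$ with probability $\varphi F_{p_l}(x_i)/(2s)$. Since $\varphi\ge K^{-1/8}$, it follows that
\[
\mathbb E\,Y_l=S(p_l),\qquad\operatorname{Var}Y_l\le\frac{2s}\varphi\,S(p_l)\le2dK^{9/8}.
\]
Thus $\mathbb E\sum_l|Y_l-S(p_l)|\le2d^{3/2}K^{9/16}$. By Markov's inequality, this sum is at most $K^{5/8}$ except with probability $2d^{3/2}K^{-1/16}$.

Outside the exceptional event, \eqref{eq:bias} and \eqref{eq:slack} give
\[
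\Big|S(p)-\sum_la_l(p)Y_l\Big|\le K_{j+1}/4\qquad\text{for all }p\in\VV_j .
\]
As $S(p^*)\le1/2\le K_{j+1}/4$, the filter $p^*$ is retained. Every retained $p$ has $S(p)\le3K_{j+1}/4$. Since $U_{j+1}\subseteq U_j$, the invariant holds for $j+1$.

By \eqref{eq:sums}, the exceptional events have total probability at most $1/20$. The lemma follows from \eqref{eq:inv} at $j=J$, because $K_J<K_*$ and $\sigma_J\le1/2$.
\end{proof}

\subsection{The search algorithm}

Lemma~\ref{lem:learn} covers about half of the buckets. Algorithm~\ref{alg:search} covers the others by learning a second time with the labels reversed. The two runs test disjoint sets of records.

\begin{algorithm}[ht]
\caption{Quantum grid search with a learned filter}\label{alg:search}
\begin{algorithmic}[1]
\REQUIRE The buckets $X_1,\dots,X_k$ and their local oracles.
\ENSURE A marked path.
\FOR{$E=1,2,4,\dots$}
\STATE Prepare the records of order $2E$ of all buckets.
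\STATE Draw independent uniform labels $\xi_1,\dots,\xi_k\in[0,1]$.
\STATE Obtain $w$ from Algorithm~\ref{alg:learn} with the labels $\xi_i$, and $w'$ with the labels $1-\xi_i$.
\STATE Let $c$ be the filter of Lemma~\ref{lem:filters}(a) for $y=1/(9E^2)$ and $\varepsilon=(20K_*)^{-1/2}$.
\STATE Run the filter $ww'c$ in all buckets in parallel.
\STATE Check the $k$ items obtained, using one round. If all are marked, output them and exit.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:main}
On every instance $I$, with arbitrary bucket sizes, Algorithm~\ref{alg:search} outputs a marked path after $O(D(I))$ rounds in expectation.
\end{thm}
\begin{proof}
The output is checked, so it is always correct. The filter $ww'c$ has degree $O(E)$. Hence the iteration with guess $E$ takes $O(E)$ rounds.

Suppose that $E\ge D(I)$, and let $p^*\in\PP_E$ satisfy $\sum_ip^*(x_i)^2\le1/2$. By \eqref{eq:markov},
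\[
1-1/\sqrt2\le1-p^*(x_i)\le2E^2x_i .
\]
So every $x_i$ is at least $1/(9E^2)$, and $c(x_i)^2\le1/(20K_*)$.

The records of different buckets are in a product state, and the two runs of Algorithm~\ref{alg:learn} test different records. Each run therefore has the same distribution as if it were performed alone. By Lemma~\ref{lem:learn}, with probability at least $9/10$ both runs succeed. For each $i$, one of $\xi_i$ and $1-\xi_i$ is at least $1/2$, so in that event
\[
\sum_{i=1}^k(ww'c)(x_i)^2\le\frac{2K_*}{20K_*}=\frac1{10}.
\]
By Lemma~\ref{lem:run} and the union bound, the iteration succeeds with probability at least $4/5$, whatever happened in earlier iterations.

Let $E_0<2D(I)$ be the first guess that is at least $D(I)$. The expected number of rounds is
\[
O\Big(E_0+\sum_{t\ge0}5^{-t}\,2^tE_0\Big)=O(D(I)).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:explicit}
Let $\tau_{(1)}\ge\dots\ge\tau_{(k)}$ be the sorted values of the $\tau_i$.
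\begin{enumerate}
\item[(a)] Algorithm~\ref{alg:search} takes $O\big(\sum_{j=1}^k\tau_{(j)}/j\big)$ expected rounds.
\item[(b)] If the $x_i$ take only $r$ distinct values, it takes $O(r\tau)$ expected rounds.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), multiply the filters of Lemma~\ref{lem:filters}(a) with $\varepsilon=1/4$ and $y=\tau_{(2^t)}^{-2}$, for $0\le t\le\log_2k$. At a bucket whose rank $j$ satisfies $2^t\le j<2^{t+1}$, the product has absolute value at most $4^{-t-1}$. The sum in \eqref{eq:D} is thus at most $\sum_t2^t16^{-t-1}<1/2$. The degree is $O(\sum_t\tau_{(2^t)})$, and
\[
\tau_{(2^t)}\le2\sum_{2^{t-1}<j\le2^t}\tau_{(j)}/j .
\]
For (b), multiply the $r$ filters of Lemma~\ref{lem:filters}(b) that vanish at these values. This gives $D(I)\le2r\tau$.
\end{proof}

\section{Optimality of the algorithm}\label{sec:opt}

In this section all buckets have the same size $n$, so that the size of a bucket reveals nothing about it. Let $\mu$ be a distribution on $\{1,\dots,n\}$. A \emph{$\mu$-bucket} is obtained by drawing $m$ from $\mu$ and marking a uniformly random set of $m$ items.

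\begin{defn}
$\OPT(\mu)$ is the least number of rounds in which some algorithm, which may depend on $\mu$, solves $k$ independent $\mu$-buckets with probability at least $2/3$. For an instance $I$, we denote by $\mu_I$ the empirical distribution of $m_1,\dots,m_k$.
\end{defn}

We use two known theorems.

\emph{Parallel repetition} \cite[Theorem 4.9]{Gutoski}. Suppose that a verifier interacts with a quantum prover for a fixed number of turns, and accepts with maximum probability $s$. If $k$ independent copies of the verifier run in parallel against one joint prover, then the maximum probability that all accept is $s^k$.

\emph{Growth between integers} \cite{CR}. There are absolute constants $a\ge1$ and $b>0$ with the following property. If a real polynomial of degree at most $B\le n$ has absolute value at most $1$ on $\{0,\dots,n\}$, then it has absolute value at most $ae^{bB^2/n}$ on $[0,n]$.

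\begin{lem}\label{lem:single}
Suppose that an $R$-round algorithm solves $k$ independent $\mu$-buckets with probability at least $\beta>0$. Then some $R$-query algorithm fails on a single $\mu$-bucket with probability at most $\ln(1/\beta)/k$. Its failure probability $q(m)$ on a uniformly random marked set of size $m$ is a polynomial in $m$ of degree at most $2R+1$, with $q(0)=1$.
\end{lem}
\begin{proof}
Let the verifier draw a $\mu$-bucket. In each of $R$ turns it receives a query register, applies the oracle and returns the register. It then receives an item, and accepts if the item is marked. An $R$-round algorithm is a joint prover against $k$ copies of this verifier. Hence $s^k\ge\beta$, and $1-s\le-\ln s\le\ln(1/\beta)/k$.

The probability that an $R$-query algorithm outputs a given item $t$ is a polynomial of degree at most $2R$ in the values of $f$ \cite{BBCMW}. The failure probability is $1-\sum_tf(t)\Pr[\text{output }t]$. It has degree at most $2R+1$ and equals $1$ when nothing is marked. Averaging over all marked sets of size $m$ gives a polynomial in $m$ of no larger degree \cite{BBCMW}.
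\end{proof}

The polynomial $q$ is bounded only at integers, so it need not yield a filter directly. The next lemma closes this gap.

\begin{lem}\label{lem:convert}
Let $q$ be a real polynomial of degree at most $B$ with $q(0)=1$ and $0\le q\le1$ on $\{0,\dots,n\}$. If $\sum_iq(m_i)\le1/2$, then $D(I)=O(B)$.
\end{lem}
\begin{proof}
We treat the small counts one by one, as in \cite{BCWZ}. Let $M=\min(n,\lfloor B^2/n\rfloor)$. By Lemma~\ref{lem:filters}(b), there is a filter $p_1$ that vanishes at $1/n,\dots,M/n$ and has degree at most
\[
\sum_{m=1}^M2\sqrt{n/m}\le4\sqrt{nM}\le4B .
\]
If all $m_i$ are at most $M$, we are done. Otherwise $M<n$, and hence $B<n$. Let $y$ be the least $x_i$ with $m_i>M$, so that $y>B^2/n^2$. Put $Q(x)=q(nx)$ and $A=ae^{bB^2/n}$. Then $|Q|\le A$ on $[0,1]$.

We claim that $y=\Omega(1/B^2)$. If $B^2\ge n$, this follows from $y>B^2/n^2\ge1/B^2$. If $B^2<n$, then $A\le ae^b$, and \eqref{eq:markov} gives
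\[
1/2\le1-Q(y)\le2ae^bB^2y .
\]

Let $c$ be the filter of Lemma~\ref{lem:filters}(a) for this $y$ and $\varepsilon=1/A$. The two lower bounds on $y$ show that
\[
\deg c\le\frac{3\ln(2a)}{\sqrt y}+\frac{3bB^2}{n\sqrt y}=O(B).
\]
Let $\tilde Q$ be obtained from $Q$ by Lemma~\ref{lem:filters}(c) with the same $y$, and put $p_2=\tilde Qc$. On $[0,y]$ both factors are bounded by $1$. On $[y,1]$ we have $|p_2|\le|Q|/A\le\min(1,|Q|)$. Thus $p_1p_2$ is a filter of degree $O(B)$, and
\[
\sum_i(p_1p_2)(x_i)^2\le\sum_{i:\ m_i>M}q(m_i)^2\le\frac12 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:opt}
Let all buckets have size $n$.
\begin{enumerate}
\item[(a)] For every instance $I$, we have $D(I)=\Theta(1+\OPT(\mu_I))$. Hence Algorithm~\ref{alg:search} takes $O(1+\OPT(\mu_I))$ expected rounds on $I$.
\item[(b)] Let $\mu$ be any distribution. If an algorithm that knows $\mu$ solves $k$ independent $\mu$-buckets in $R$ rounds with probability at least $0.99$, then Algorithm~\ref{alg:search} solves them in $O(R+1)$ rounds with probability at least $0.9$.
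\item[(c)] Let $H\subseteq\{1,\dots,n\}$. If an $R$-round algorithm solves every instance with counts in $H$ with probability at least $2/3$, then Algorithm~\ref{alg:search} takes $O(R+1)$ expected rounds on every such instance.
\end{enumerate}
\end{thm}
\begin{proof}
For (a), let $p$ attain the minimum in \eqref{eq:D}, and run the filter $p^2$ on $k$ independent $\mu_I$-buckets. The probability of any failure is at most $\sum_ip(x_i)^4\le1/4$. So $\OPT(\mu_I)=O(D(I))$. Conversely, Lemma~\ref{lem:single} gives a polynomial $q$ of degree at most $2\OPT(\mu_I)+1$ with
\[
\sum_iq(m_i)=k\,\mathbb E_{m\sim\mu_I}\,q(m)\le\ln(3/2)<1/2 .
\]
Now apply Lemma~\ref{lem:convert}.

For (b), Lemma~\ref{lem:single} gives $\mathbb E\sum_iq(m_i)\le\ln(1/0.99)<0.011$. With probability at least $0.97$ the sum is at most $1/2$, and then $D(I)=O(R+1)$ by Lemma~\ref{lem:convert}. The claim follows from Theorem~\ref{thm:main} and Markov's inequality.

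For (c), if all counts of $I$ lie in $H$, then $\OPT(\mu_I)\le R$. Apply (a).
\end{proof}

We can now settle the worst-case dependence on $k$.

\begin{cor}\label{cor:worst}
Suppose that every bucket has size $n$ and at least $m$ marked items, where $1\le m\le n/2$. Put $L=\ln(4k)$. The worst-case number of rounds for success probability $2/3$ is
\begin{equation}\label{eq:worst}
\Theta\Big(\min\big\{L\sqrt{n/m},\ \sqrt{nL},\ n\big\}\Big),
\end{equation}
and Algorithm~\ref{alg:search} attains this bound without knowing $m$.
\end{cor}
\begin{proof}
The upper bound is the one obtained from \cite{BCWZ} by a union bound, and Algorithm~\ref{alg:search} attains it by Theorem~\ref{thm:opt}(c).

For the lower bound, let $R<n/2$. By \cite[Theorem 2]{BCWZ}, every $R$-query search algorithm fails on some input with at least $m$ marked items with probability at least
\begin{equation}\label{eq:bcwz}
\exp\Big(-O\big(1+R^2/n+R\sqrt{m/n}\big)\Big).
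\end{equation}
By randomly permuting the items, we may assume that the failure probability depends only on the count. By the minimax theorem, there is then a distribution $\mu$ on $\{m,\dots,n\}$ under which every $R$-query algorithm fails with probability at least \eqref{eq:bcwz}. If $R$ rounds solve $k$ buckets, Lemma~\ref{lem:single} shows that this probability is below $1/k$. Hence $R^2/n+R\sqrt{m/n}=\Omega(L)$ once $k$ exceeds an absolute constant, which gives \eqref{eq:worst}. For bounded $k$, use the lower bound $\Omega(\sqrt{n/m})$ for a single bucket \cite{BBHT}.
\end{proof}

In particular, no algorithm achieves the bound $O(\tau)$ of \cite{SV} on all instances with a constant independent of $k$. By Theorem~\ref{thm:main}, this bound does hold on every family of instances with $D(I)=O(\tau)$.

\section{Application to trajectory optimization}\label{sec:app}

In the discretization of \cite{SV0,SV}, the bucket $X_i$ is the set of values allowed at the $i$-th sampling point. A trajectory is represented by a path $(t_1,\dots,t_k)\in\prod_iX_i$. Suppose that each $t_i$ must satisfy a pointwise constraint, such as avoiding an obstacle, and that $f_i$ checks this constraint. Then Algorithm~\ref{alg:search} finds a feasible path in $O(D(I))$ expected rounds.

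Next, suppose that the cost is separable,
\[
\Cost(t_1,\dots,t_k)=\sum_{i=1}^k\ell_i(t_i),
\]
and that the $i$-th oracle returns the values of $\ell_i$.

\begin{cor}
For buckets of size $n\ge2$, finding a path of minimum separable cost with probability $2/3$ takes $\Theta(\min\{n,\sqrt{n\ln(4k)}\})$ rounds in the worst case.
\end{cor}
\begin{proof}
The lower bound is Corollary~\ref{cor:worst} with $m=1$ and $\ell_i=1-f_i$. The upper bound is a standard combination of \cite{DH} and \cite{BCWZ}. Let $L=\lceil\ln(4k)\rceil$. If $L\ge n$, read all items. Otherwise, rank the items of each bucket by cost, breaking ties by index.

The minimum-finding algorithm of \cite{DH} visits the item of rank $r$ with probability $1/r$. For $r\ge2$, it leaves that item after $O(\sqrt{n/(r-1)})$ expected queries. Summing over $r>L$, it reaches rank at most $L$ after $O(\sqrt{n/L})$ expected queries. Stop it at $e$ times this bound, repeat $L$ times, and keep the best item. This item has rank at most $L$ except with probability $e^{-L}\le1/(4k)$.

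Now, for $r=L-1,\dots,1$, search for a better item with the filter of Lemma~\ref{lem:filters}(b) that vanishes at $r/n$. Keep the result if it is better. Before step $r$ at most $r$ items are better than the current one. If exactly $r$ are, the search succeeds, so at most $r-1$ are better afterwards. We therefore end at the minimum. Each bucket uses $O(\sqrt{nL})$ queries, and the union bound completes the proof.
\end{proof}

\paragraph{Advantages.} We compare the methods on instances in which all buckets of size $n$ have the same unknown count, at least $m$, where $m\le n/2$. The analysis of \cite{SV} gives $O(4^k\sqrt{n/m})$ rounds. Suppose instead that each bucket runs its own copy of one search procedure, with no communication between buckets. That procedure must fail with probability below $1/k$ for every count that is at least $m$. By \eqref{eq:bcwz}, it needs as many rounds as \eqref{eq:worst}, which is $\Omega(\sqrt{n/m}\,\log k)$ when $\log k\le m$. Algorithm~\ref{alg:search} needs only $O(\sqrt{n/m})$ expected rounds. The improvement therefore comes from sharing information between the buckets. Only classical information is shared, since the algorithm never entangles two buckets.

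As in \cite{SV}, we rely on local oracles. A cost that couples neighboring points, such as the travel time in the brachistochrone problem, does not supply such oracles, and our bounds do not apply to it directly.

\section{Conclusion}\label{sec:conc}

We have given a quantum grid search algorithm whose expected number of rounds is $O(D(I))$ on every instance. For buckets of equal size, this matches up to an absolute constant the best algorithm that knows the distribution of the counts. The same algorithm is thus optimal under every promise on the set of possible counts. It removes the factor $\log k$ whenever the distribution allows it, and Corollary~\ref{cor:worst} shows that this is not always possible.

The result has some limitations. We count only oracle rounds. We have not shown that the classical computation in Algorithm~\ref{alg:learn} is efficient, the constant $K_*$ is very large, and one quantum record per bucket must be stored during that computation. The lower bound is proved for buckets of equal size. Finally, the competing algorithm knows the distribution from which the counts are drawn, but not the multiset of counts that actually occurs. We leave open whether this finer knowledge can save more than a constant factor.

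\end{document}
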